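\documentclass[10pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\rn{\mathbb{R}^N}
\def\eps{\varepsilon}
\def\fc{\mathfrak{c}}
\def\cH{\mathcal{H}}
\def\cJ{\mathcal{J}}
\def\cN{\mathcal{N}}
\def\dist{\mathrm{dist}}
\def\gap{\mathrm{gap}}

\title{Colored trees and many positive solutions to a singularly perturbed elliptic system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a competitive system of $\ell$ singularly perturbed elliptic equations, with coupling exponent $p$, in a bounded domain of $\rn$ with Dirichlet conditions. Clapp, Saldaña and Szulkin found $\ell$ nonnegative solutions for small $\eps$. We find at least $c(\eps|\log\eps|)^{-1}$ if $p<\ell$, which always holds for $N\ge4$, and at least $c(\eps|\log\eps|)^{-N}$ if $p<\max\{\sqrt2,\lceil\ell/2\rceil\}$. The domain and the sizes of the coefficients are arbitrary. The solutions occur at the energy levels of sums of many peaks, and the condition $p<\ell$ is sharp for this phenomenon.
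\end{abstract}

\section{Introduction}

Let $\Omega\subset\rn$ be a bounded smooth domain, $N\geq2$, and let $\ell\ge2$. This paper concerns the number of solutions, for small $\eps>0$, of
\begin{equation}\label{sys}
\begin{cases}
-\eps^2\Delta u_i+u_i=\sum\limits_{j=1}^\ell\beta_{ij}|u_j|^p|u_i|^{p-2}u_i,\\
u_i\in H^1_0(\Omega),\quad u_i\ne0,\qquad i=1,\dots,\ell.
\end{cases}
\end{equation}
Throughout, $\beta_{ii}>0$, $\beta_{ij}=\beta_{ji}<0$ for $i\ne j$, and $p>1$, with $p<\frac N{N-2}$ if $N\ge3$. Systems of this kind describe standing waves in mixtures of condensates whose components repel each other. A solution is called \emph{nonnegative} if $u_i\ge0$ and $u_i\neq0$ for every $i$.

For $\ell=p=2$, Lin and Wei \cite{lw} showed that each component of a least energy solution develops one peak as $\eps\to0$. Clapp, Saldaña and Szulkin \cite{css} used the category of the configuration space of such peaks to obtain $\ell$ nonnegative solutions of \eqref{sys} for small $\eps$. As far as we know, this is the best available bound for general domains and coefficients.

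One may ask whether the number of solutions can stay bounded as $\eps\to0$. Our main result shows that it cannot if $p<\ell$, and it improves the bound of \cite{css} in every case.

\begin{theorem}\label{main}
There is $c>0$ such that, for small $\eps$, the number of nonnegative solutions of \eqref{sys} is
\begin{itemize}
\item[$(i)$] at least $c\,(\eps|\log\eps|)^{-1}$ if $p<\ell$;
\item[$(ii)$] at least $c\,(\eps|\log\eps|)^{-N}$ if $p<\max\{\sqrt2,\lceil\ell/2\rceil\}$;
\item[$(iii)$] at least $\ell+1$ for all $p$ and $\ell$.
\end{itemize}
Moreover, for all $p,\ell$ and every $n$ there is $B_n=B_n(N,p,\ell,\beta_{11},\dots,\beta_{\ell\ell})$ such that \eqref{sys} has at least $n$ nonnegative solutions for small $\eps$ whenever $\beta_{ij}\le-B_n$ for all $i\ne j$.
\end{theorem}

The hypothesis of $(i)$ is automatic if $N\ge4$, or if $N=3$ and $\ell\ge3$. That of $(ii)$ is automatic if $N\ge7$, or $N\ge4$ and $\ell\ge3$, or $N=3$ and $\ell\ge5$.

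We distinguish the solutions by their energy
$$\cJ_\eps(u):=\frac1{2\eps^N}\sum_i\int_\Omega(\eps^2|\nabla u_i|^2+u_i^2)-\frac1{2p\eps^N}\sum_{i,j}\int_\Omega\beta_{ij}|u_i|^p|u_j|^p .$$
Let $\fc_i$ be the ground state energy of $-\Delta v+v=\beta_{ii}v^{2p-1}$ in $\rn$, and set $E_k:=\fc_1+\dots+\fc_k$, with indices read modulo $\ell$. The solutions in \cite{css} have energy close to $E_\ell$. Statement $(i)$ follows from the next result.

\begin{theorem}\label{levels}
Let $p<\ell$. There is $c>0$ such that, for small $\eps$ and every integer $k$ with $\ell\le k\le c(\eps|\log\eps|)^{-1}$, the system \eqref{sys} has a nonnegative solution with $|\cJ_\eps(u)-E_k|\le\eps$.
\end{theorem}

The condition $p<\ell$ in this theorem cannot be weakened, not even to $p\le\ell$.

\begin{theorem}\label{sharp}
Let $p\ge\ell$, let $\Omega$ be a ball, and fix the $\beta_{ii}$. Given $M,\delta>0$, there is $\eps_0>0$ such that, if $\eps<\eps_0$ and $-\eps_0<\beta_{ij}<0$ for all $i\ne j$, then every nonnegative solution with $\cJ_\eps(u)\le M$ satisfies $|\cJ_\eps(u)-E_\ell|\le\delta$.
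\end{theorem}

Two questions remain open. For $p\ge\ell$ and a fixed coupling, we do not decide whether the number of solutions is unbounded: Theorem~\ref{sharp} only treats bounded energies and weak coupling. We also do not know whether the bound in $(ii)$ holds for all $p<\ell$.

Here is the idea of the proofs. After rescaling, two peaks at distance $d$ lower the energy by about $e^{-d}$ if they belong to the same component, and raise it by about $e^{-pd}$ otherwise. Place $k$ peaks on a line and assign them cyclically to the components. If the shortest gap is $g$, peaks of the same component are at least $\ell g$ apart, so repulsion dominates when $p<\ell$. These configurations then form a barrier which lies almost above $E_k$, and whose boundary lies strictly higher. We construct a family of test functions, with peaks on nested spheres, which lies almost below $E_k$ and meets the barrier exactly once. This forces a critical value near $E_k$. Replacing the line by a comb gives $(ii)$. The argument uses only energy estimates, so the lack of smoothness for $p<2$ causes no difficulty. It determines the energy of the solutions, but not their shape.

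Several earlier results and ideas are related to ours. For the cubic system with two equations and $\beta_{11}=\beta_{22}$, the symmetry exchanging the components gives infinitely many positive solutions under strong competition \cite{dww,nr}. Multi-peak solutions of competitive systems have been built in $\rn$ using rotational symmetry \cite{pv,cp,gz,efpv}, and the role of the number of components in the balance of forces is discussed in \cite{pv}. Alternating peaks appear in the work of D'Aprile and Pistoia on nodal solutions of a single equation in symmetric domains; see \cite{dp} and its introduction. The order $(\eps|\log\eps|)^{-N}$ is the one obtained by Lin, Ni and Wei \cite{lnw} for the Neumann problem. Collinear configurations are used to detect homology of spaces of hard spheres in \cite{bbk}. From Bahri and Coron \cite{bc} we borrow unordered families of test functions, counting modulo $2$, and the idea of Lemma~\ref{upper}. Linking arguments based on two inequalities, like ours, appear in \cite{mmp}.

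Section~\ref{s2} contains the variational setting and Section~\ref{s3} the energy estimates. In Section~\ref{s4} we associate a solution to each suitable colored tree, and in Section~\ref{s5} we construct the trees. Section~\ref{s6} treats the case $p\ge\ell$.

\section{The variational problem}\label{s2}

Set $q:=2p-1$, $\|v\|^2:=\int_{\rn}(|\nabla v|^2+v^2)$ and
$$I(v):=\frac12\|v\|^2-\frac1{2p}\int_{\rn}(v^+)^{2p}.$$
We write $|\cdot|_2$ for the norm of $L^2(\rn)$. The equation $-\Delta w+w=w^q$ has a positive solution in $H^1(\rn)$ which is unique up to translation \cite{kw}. We take $w$ radial. It is decreasing and satisfies \cite{gnn}
\begin{equation}\label{decay}
C^{-1}\le(1+|x|)^{\frac{N-1}2}e^{|x|}w(x)\le C,\qquad|\nabla w|\le Cw .
\end{equation}
Put $\fc:=I(w)$ and $\gamma_i:=\beta_{ii}^{-1/(p-1)}$. Then $\fc_i=\gamma_i\fc$. Let $\gamma_*:=\min\gamma_i$ and $\fc_*:=\min\fc_i$.

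Let $D:=\eps^{-1}\Omega$ and $\cH:=H_0^1(D)^\ell$, with functions extended by zero. Consider the $C^1$ functional
$$J(u):=\sum_i\gamma_iI(u_i)+\sum_{i<j}b_{ij}\int|u_i|^p|u_j|^p,\qquad b_{ij}:=\tfrac1p|\beta_{ij}|(\gamma_i\gamma_j)^{p/2}.$$
Testing with the negative parts shows that its critical points satisfy $u_i\ge0$. Call a critical point \emph{fully nontrivial} if all $u_i\ne0$. Then $(\gamma_i^{1/2}u_i(\cdot/\eps))_i$ is a nonnegative solution of \eqref{sys} with energy $J(u)$, and all nonnegative solutions arise in this way. Since
$$J(u)-\tfrac1{2p}J'(u)u=\big(\tfrac12-\tfrac1{2p}\big)\sum_i\gamma_i\|u_i\|^2$$
and $D$ is bounded, $J$ satisfies the Palais--Smale condition.

Fix $r>0$ such that $9r^2\le\fc$ and $\int|v|^{2p}\le\frac12\|v\|^2$ whenever $\|v\|\le3r$. The following deformation lemma ignores critical points with a vanishing component.

\begin{lemma}\label{deform}
Let $E\in\mathbb R$ and $0<\sigma<\gamma_*r^2/4$. Suppose that $J$ has no fully nontrivial critical point with $|J-E|\le2\sigma$. Then there is a continuous $\eta:[0,1]\times\cH\to\cH$ such that $\eta(0,u)=u$, $J(\eta(\cdot,u))$ is nonincreasing, and
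$$J(\eta(1,u))<E-\sigma\qquad\text{if }J(u)\le E+\sigma\text{ and }\min_i\|u_i\|\ge3r.$$
\end{lemma}

\begin{proof}
By the Palais--Smale condition, $\|J'\|\ge\nu>0$ on $Y:=\{|J-E|\le2\sigma,\ \min\|u_i\|\ge r\}$. Take a locally Lipschitz field $v$ on the set of regular points with $\|v\|\le1$ and $J'v\ge\frac12\|J'\|$. Take a locally Lipschitz $\chi:\cH\to[0,1]$ which vanishes outside $Y$ and equals $1$ on $\{|J-E|\le\sigma,\ \min\|u_i\|\ge2r\}$. Let $\eta$ be the flow of $-\chi v$ on the time interval $[0,5\sigma/\nu]$, reparametrized on $[0,1]$.

Suppose that a trajectory starting at $u$ as in the statement keeps $J\ge E-\sigma$. If all its components keep norm larger than $2r$, then $J$ drops by more than $2\sigma$, which is impossible. Otherwise, consider the first time at which some $\|u_i\|$ equals $2r$. Before that, the trajectory spends time at least $r$ in $\{2r\le\|u_i\|\le3r\}$, with $\chi=1$. There $\partial_iJ(u)u_i\ge\frac12\gamma_i\|u_i\|^2$, so $\|J'\|\ge\gamma_*r$. Hence $J$ drops by at least $\gamma_*r^2/2>2\sigma$, which is again impossible.
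\end{proof}

We also use the homotopy invariance of the degree modulo $2$, in the following form; see \cite[\S4]{mi} for the argument, which extends to continuous maps by approximation.

\begin{lemma}\label{degree}
Let $Y$ be an $n$-dimensional $C^1$ manifold without boundary, $O\subset[0,1]\times Y$ relatively open, and $F:O\to\mathbb R^n$ continuous with compact zero set. If $F(0,\cdot)$ has exactly one zero, and is a $C^1$ diffeomorphism near it, then $F(1,\cdot)$ has a zero.
\end{lemma}

\section{The energy of multi-peak functions}\label{s3}

In this section all constants depend only on $N$ and $p$.

The eigenvalue problem $-\Delta\phi+\phi=\mu w^{q-1}\phi$ in $H^1(\rn)$ has first eigenvalue $1$, with eigenspace $\mathbb Rw$, and second eigenvalue $q$, with eigenspace spanned by the $\partial_nw$ \cite{kw,cgnt}. The $H^1$ products of $\phi$ with $w$ and $\partial_nw$ are $\int\phi w^q$ and $\int\phi\,\partial_n(w^q)$. So there are $\lambda\in(0,1)$ and $C$ such that
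\begin{equation}\label{coer}
q\int w^{q-1}\phi^2\le(1-\lambda)\|\phi\|^2+C\sum_{n=0}^N\Big(\int\phi\psi_n\Big)^2\qquad\text{for all }\phi\in H^1(\rn),
\end{equation}
where $\psi_0=\psi$, $\psi_n=\partial_n\psi$ and $\psi=w^q$. After decreasing $\lambda$, this persists for $\psi$ close to $w^q$ in $H^1$. We fix a radial $\psi\in C_c^\infty(\rn)$ satisfying \eqref{coer}, $\int w\psi>0$ and $\int\nabla w\cdot\nabla\psi>0$, and define
$$\Theta(v,\xi):=\Big(\int\big(v-w(\cdot-\xi)\big)\psi_n(\cdot-\xi)\Big)_{n=0,\dots,N}\in\mathbb R^{N+1}.$$
The $C^1$ map $(t,y)\mapsto\Theta(tw(\cdot-y),0)$ vanishes at $(1,0)$. Its derivative there is diagonal, with nonzero entries $\int w\psi$ and $-\int\partial_nw\,\partial_n\psi$. Also, $t>0$ and $|tw(\cdot-y)-w|_2\to0$ imply $(t,y)\to(1,0)$. Thus every small $\rho>0$ has the following property.
\begin{itemize}
\item[$(P)$] If $t>0$ and $|tw(\cdot-y)-w(\cdot-\xi)|_2\le2\rho$, then $|y-\xi|\le1$. If in addition $\Theta(tw(\cdot-y),\xi)=0$, then $t=1$ and $y=\xi$.
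\end{itemize}

\begin{lemma}\label{lower}
There are $\rho,c,C,A_0>0$ with the following property. Let $k\ge2$, $1\le m\le k$ and $d\ge A_0\log k$. Let $\xi_1,\dots,\xi_m$ have mutual distances at least $d$, and put $U:=\sum_aw(\cdot-\xi_a)$. If $\|\phi\|\le\rho$ and $\Theta(U+\phi,\xi_a)=0$ for all $a$, then
$$I(U+\phi)\ge m\fc+c\|\phi\|^2-Ck^{4p}e^{-d}.$$
\end{lemma}

\begin{proof}
Write $w_a:=w(\cdot-\xi_a)$ and $r_a:=U-w_a$. Here $o(1)$ denotes quantities that tend to $0$ as $A_0\to\infty$, uniformly in the data. Note that $ke^{-d/4}=o(1)$, so $U$ is uniformly bounded. Taylor's formula and the Sobolev inequality give, with $\alpha:=\min\{1,q-1\}$,
\begin{equation}\label{taylor}
I(U+\phi)\ge I(U)+I'(U)\phi+\tfrac12\Big(\|\phi\|^2-q\int U^{q-1}\phi^2\Big)-C\|\phi\|^{2+\alpha}.
\end{equation}
By \eqref{decay}, $\int w_a^sr_a\le C_ske^{-d}$ for each $s>1$. Where $\xi_a$ is the nearest center we have $r_a\le U\le kw_a$, and hence
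$$U^{2p}\le w_a^{2p}+2pk^qw_a^qr_a,\qquad\Big(U^q-\sum_bw_b^q\Big)^2\le(U^q-w_a^q)^2\le q^2k^{2q-1}w_a^{2q-1}r_a .$$
Since $\|U\|^2\ge m\|w\|^2$ and $I'(U)\phi=\int(\sum_bw_b^q-U^q)\phi$, it follows that
\begin{equation}\label{first}
I(U)\ge m\fc-Ck^{q+2}e^{-d},\qquad\|I'(U)\|^2\le Ck^{2q+1}e^{-d}.
\end{equation}
Take cutoff functions $0\le\chi_a\le1$, supported in $B_{d/2}(\xi_a)$, equal to $1$ on $B_{d/4}(\xi_a)$, with $|\nabla\chi_a|\le C/d$. Then
$$U^{q-1}\le\sum_a\chi_a^2w_a^{q-1}+o(1)\ \text{ in }\rn,\qquad\sum_a\|\chi_a\phi\|^2\le(1+o(1))\|\phi\|^2.$$
The hypothesis on $\Theta$ gives $\int\chi_a\phi\,\psi_n(\cdot-\xi_a)=-\int r_a\psi_n(\cdot-\xi_a)=O(ke^{-d})$. Applying \eqref{coer} to each $\chi_a\phi$, we get
$$q\int U^{q-1}\phi^2\le(1-\tfrac\lambda2)\|\phi\|^2+Ck^3e^{-2d}.$$
Insert this and \eqref{first} in \eqref{taylor}, use Young's inequality on $I'(U)\phi$, and take $\rho$ small.
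\end{proof}

From now on $\rho$ is fixed so that Lemma~\ref{lower} and $(P)$ hold and $2\rho<\|w\|_{L^2(B_1)}$.

\begin{lemma}\label{repel}
Let $|\xi_1-\xi_2|=g$ and $\tau:=w(\frac g2+1)$. If $u_i=U_i+\phi_i$ with $U_i\ge w(\cdot-\xi_i)$ for $i=1,2$, then
$$\|\phi_1\|^2+\|\phi_2\|^2\ge c\tau^2\qquad\text{or}\qquad\int|u_1|^p|u_2|^p\ge c\tau^{2p}.$$
\end{lemma}

\begin{proof}
On the unit ball $B$ centered at $\frac12(\xi_1+\xi_2)$ we have $U_1,U_2\ge\tau$. If $\|\phi_1\|^2+\|\phi_2\|^2<\tau^2|B|/8$, Chebyshev's inequality shows that $u_1,u_2\ge\tau/2$ on at least half of $B$.
\end{proof}

\begin{lemma}\label{upper}
Let $t_a\ge0$ and $y_a\in\rn$. If the set $\{y_a:t_a>0\}$ has $m$ elements, then $I(\sum_at_aw(\cdot-y_a))\le m\fc$.
\end{lemma}

\begin{proof}
Let $U$ be the sum and $W:=\max_{t_a>0}w(\cdot-y_a)$. Then $-\Delta U+U\le W^{2p-2}U$. By Young's inequality,
$$I(U)\le\int\Big(\frac12W^{2p-2}U^2-\frac1{2p}U^{2p}\Big)\le\Big(\frac12-\frac1{2p}\Big)\int W^{2p}\le m\fc.\qedhere$$
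\end{proof}

\section{The effect of a colored tree}\label{s4}

By a \emph{colored tree} we mean a finite tree with vertex set $V$ and root $o$, together with the following data. We write $a'$ for the parent of $a\ne o$.
\begin{itemize}
\item A surjective map $i:V\to\mathbb Z/\ell\mathbb Z$, the \emph{color}, with $i(a)\ne i(a')$. Colors label the components of the system.
\item Two subtrees $V^+,V^-$ with $V^+\cup V^-=V$ and $V^+\cap V^-=\{o\}$.
\item Directions $\theta_a\in\{e_1,\dots,e_N\}$ for $a\in V^+\smallsetminus\{o\}$, and $\theta_a=-e_1$ for $a\in V^-\smallsetminus\{o\}$.
\end{itemize}
Let $k:=|V|$, $k_i:=\#\{a:i(a)=i\}$ and $E_V:=\sum_ik_i\fc_i$.

The \emph{level} is defined by $h(o):=0$ and by letting $h(a)$ be the least integer larger than $h(a')$ that is congruent to $i(a)-i(o)$ modulo $\ell$. Put $h_*:=\max h$. The tree is \emph{balanced} if each of $V^+$ and $V^-$ contains a vertex of level larger than $h_*-\ell$.

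A \emph{realization} is a family $\xi=(\xi_a)_{a\in V}$ in $\rn$ with $\xi_a-\xi_{a'}=g_a\theta_a$ and $g_a>0$ for $a\neq o$. We set $\gap(\xi):=\min g_a$. The realizations form a manifold $X\cong\rn\times(0,\infty)^{k-1}$. The tree is \emph{$\kappa$-separated} if $|\xi_a-\xi_b|\ge\kappa\,\gap(\xi)$ for all $\xi\in X$ and all $a\ne b$ of the same color.

\begin{theorem}\label{tree}
Given $\kappa>1$, there is $A\ge2$ with the following property. Consider a balanced $\kappa$-separated colored tree and a number $g\ge A\log k$. Assume that $D$ contains a ball of radius $12\sqrt NAh_*g$, and that either
$$(a)\ \ \kappa>p,\qquad\text{or}\qquad(b)\ \ b_{ij}\ge e^{pg}\text{ for all }i\ne j.$$
Then $J$ has a fully nontrivial critical point with $|J-E_V|\le2e^{-g}$. The number $A$ depends only on $N,p,\ell,\kappa$, the $\gamma_i$ and, in case $(a)$, on $\min b_{ij}$.
\end{theorem}

\begin{proof}
Fix $\kappa'\in(1,\kappa)$, with $\kappa'>p$ in case $(a)$. Put $E:=E_V$, $\sigma:=e^{-\kappa'g}$ and $L:=Ag$. We take $A$ large. Then $g$ is large and $k\le e^{g/A}$, so any fixed power of $k$ is smaller than $e^{\delta g}$ for any prescribed $\delta>0$. We may assume that the ball in $D$ is centered at $0$.

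For $\xi\in X$ and $u\in\cH$ let
$$U^\xi_i:=\sum_{i(a)=i}w(\cdot-\xi_a),\qquad\mathbf\Theta(u,\xi):=\big(\Theta(u_{i(a)},\xi_a)\big)_{a\in V}\in\mathbb R^{(N+1)k}.$$

\emph{Step 1: the barrier.} Suppose that
\begin{equation}\label{barrier}
\mathbf\Theta(u,\xi)=0,\qquad\gap(\xi)\ge g,\qquad\|u-U^\xi\|\le\rho .
\end{equation}
We claim that $J(u)\ge E-\sigma$, and that $J(u)\ge E+2\sigma$ if one of the two inequalities in \eqref{barrier} is an equality.

Apply Lemma~\ref{lower} with $d=\kappa g$ to each component. Since $\kappa'<\kappa$, this gives
$$J(u)\ge E-\sigma+c\|u-U^\xi\|^2+\sum_{i<j}b_{ij}\int|u_i|^p|u_j|^p.$$
The first claim follows, and so does the second if $\|u-U^\xi\|=\rho$. If $\gap(\xi)=g$, apply Lemma~\ref{repel} to the ends of a shortest edge. By \eqref{decay}, the last two terms then add up to at least
$$c\min\big\{g^{1-N}e^{-g},\ g^{(1-N)p}e^{-pg}\min b_{ij}\big\}.$$
This exceeds $3\sigma$ in both cases $(a)$ and $(b)$.

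\smallskip
\emph{Step 2: the test functions.} Let $\mu(x):=(x_1+\dots+x_N)/\sqrt N$, $R:=10\sqrt Nh_*L$ and $Q:=\{x:\mu(x)=0,\ |x|\le R\}$. Put
$$S_0:=\{0\},\qquad S_m:=\{x:\dist(x,Q)=mL\},\quad m=1,\dots,h_*.$$
For $m\ge1$ these are closed $C^1$ hypersurfaces. Distinct $S_m$ are at least $L$ apart. A point $y$ with $|y|\le R$ lies on $S_m$, $m\geq1$, exactly when $|\mu(y)|=mL$. We give $S_m$ the color $i(o)+m$.

Let $n_m$ be the number of vertices of level $m$. Let $M$ be the set of \emph{unordered} collections $z$ of $k$ pairs $(t,y)$, with $t>0$ and distinct points $y$, exactly $n_m$ of which lie on $S_m$ for each $m$. Thus $z$ has $k_i$ pairs of color $i$. The set $M$ is a manifold of dimension $1+N(k-1)$, so
$$\dim(M\times X)=(N+1)k.$$
Fix a cutoff function $0\le\chi\le1$, supported in $B_{1/2}$ and equal to $1$ on $B_{1/4}$. Put $\tilde w:=\chi(\cdot/L)w$, so that $\|w-\tilde w\|\le Ce^{-L/5}$. Define $Z:M\to\cH$ by
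$$Z_i(z):=\sum_{(t,y)\in z\text{ of color }i}t\,\tilde w(\cdot-y).$$
The components have disjoint supports contained in $D$, so $J(Z)=\sum_i\gamma_iI(Z_i)$. We claim that
\begin{equation}\label{test}
J\circ Z\le E+\sigma,\qquad K:=\{J\circ Z\ge E-\sigma\}\text{ is compact},\qquad\min_i\|Z_i\|\ge3r\text{ on }K.
\end{equation}

To prove this, allow also $t=0$ and coinciding points. Let $\bar t$ be the largest amplitude of color $i$. Then $I(Z_i)\le Ck^2\bar t^{\,2}-c\bar t^{\,2p}$, which is negative if $\bar t\ge T:=C'k^{1/(p-1)}$ with $C'$ large. If $\bar t\le T$, replacing $\tilde w$ by $w$ changes $\gamma_iI(Z_i)$ by at most $C(kT)^{2p}e^{-L/5}\le\sigma/\ell$. Lemma~\ref{upper} therefore gives
$$\gamma_iI(Z_i)\le k_i\fc_i+\sigma/\ell .$$
This bound improves by $\fc_i$ if $\bar t\ge T$, if an amplitude of color $i$ vanishes, or if two points of color $i$ coincide. It improves by $\fc_i/2$ if $\|Z_i\|\le3r$, because $9r^2\le\fc$. In all these cases $J(Z)<E-\sigma$. As $[0,T]^k\times\prod_mS_m^{n_m}$ is compact, \eqref{test} follows.

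\smallskip
\emph{Step 3: the test functions meet the barrier once.} We show that there is exactly one $(z,\xi)\in M\times X$ such that $(Z(z),\xi)$ satisfies \eqref{barrier}.

Let $(z,\xi)$ be such a pair. Since $U^\xi$ is uniformly bounded, comparing $L^2$ norms on unit balls shows that all amplitudes of $z$ are at most $C$. Each ball $B_{g/3}(\xi_a)$ contains a point of $z$ of color $i(a)$. Indeed, otherwise $Z_{i(a)}\le Cke^{-g/3}$ on $B_1(\xi_a)$, which contradicts $2\rho<\|w\|_{L^2(B_1)}$. Balls of the same color are disjoint, so by counting each contains exactly one such point. This labels the pairs of $z$ as $(t_a,y_a)$, $a\in V$. The other centers of color $i(a)$ are at distance at least $g/6$ from $B_{g/2}(\xi_a)$. Hence
$$|t_aw(\cdot-y_a)-w(\cdot-\xi_a)|_2\le\rho+Cke^{-g/7}\le2\rho,$$
and $|y_a-\xi_a|\le1$ by $(P)$.

It follows that $|\mu(\xi_a)|\le h_*L+1$. The function $\mu$ is monotone along each path from the root, so
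$$|\xi_a-\xi_o|\le\sqrt N|\mu(\xi_a)-\mu(\xi_o)|\le2\sqrt N(h_*L+1).$$
One of the $y_a$ is $0$, and therefore $|y_a|\le R$ for all $a$. Thus $\mu(y_a)=m(a)L$, where $m(a)$ is an integer and $y_a\in S_{|m(a)|}$. In particular,
$$|m(a)|\equiv h(a)\pmod\ell,\qquad(|m(a)|)_{a\in V}\text{ is a rearrangement of }(h(a))_{a\in V}.$$
Neighbors have different colors, so $m(a)\ne m(a')$. Since $L>2$, the function $m$ is strictly increasing along $V^+$ and strictly decreasing along $V^-$, moving away from the root.

Now $m(o)$ is a multiple of $\ell$. If $m(o)\ge0$, induction and the definition of $h$ give $m(a)\ge m(o)+h(a)$ on $V^+$. As $m\le h_*$ and the tree is balanced, this forces $m(o)=0$. If $m(o)\le0$, the same argument on $V^-$ gives $m(o)=0$. So $|m|\ge h$ on $V$, and the rearrangement property yields $m=\pm h$ on $V^\pm$.

Consequently $\gap(\xi)\ge\sqrt N(L-2)\ge L$. By $\kappa$-separation, $Z_{i(a)}(z)=t_aw(\cdot-y_a)$ on a neighborhood of the support of $\psi(\cdot-\xi_a)$. So $(P)$ gives $t_a=1$ and $y_a=\xi_a$. We conclude that
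$$\xi_o=0,\qquad g_a=\sqrt N\,(h(a)-h(a'))L,\qquad z=\{(1,\xi_a):a\in V\}.$$
Conversely, these formulas define a point of $M\times X$, since vertices of equal level have equal color and hence distinct positions. It satisfies \eqref{barrier} with strict inequalities.

Near this point, $\mathbf\Theta(Z(z),\xi)=(\Theta(t_aw(\cdot-y_a+\xi_a),0))_a$. A tangent vector in the kernel of its derivative thus has $\dot t_a=0$ and $\dot y_a=\dot\xi_a$ for all $a$. Since $\dot y_o=0$ and $\mu(\dot y_a)=0$, we get $\dot\xi_o=0$ and $\dot g_a\mu(\theta_a)=0$. So the vector is zero, and the derivative is invertible.

\smallskip
\emph{Step 4: conclusion.} Suppose there is no fully nontrivial critical point with $|J-E|\le2\sigma$. Take $\eta$ from Lemma~\ref{deform} and define $F(s,z,\xi):=\mathbf\Theta(\eta(s,Z(z)),\xi)$ on
$$O:=\{(s,z,\xi)\in[0,1]\times M\times X:\gap(\xi)>g,\ \|\eta(s,Z(z))-U^\xi\|<\rho\}.$$
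At a zero of $F$, Step 1 gives $J(Z(z))\ge J(\eta(s,Z(z)))\ge E-\sigma$, so $z\in K$. Moreover $\|w(\cdot-\xi_a)\|_{L^2(\rn\smallsetminus D)}\le\rho$, so $B_1(\xi_a)$ meets $D$. Hence every sequence of zeros has a convergent subsequence. Its limit lies in $O$, by Step 1 and because $J(\eta(s,Z(z)))\le E+\sigma$. Thus the zero set is compact.

By Step 3 and Lemma~\ref{degree}, $F(1,\cdot)$ has a zero $(z,\xi)$. Then $z\in K$ and $J(\eta(1,Z(z)))\ge E-\sigma$. This contradicts \eqref{test} and Lemma~\ref{deform}.
\end{proof}

\section{Chains and combs}\label{s5}

\begin{lemma}\label{chain}
For each $k\ge\ell$ there is a balanced $\ell$-separated colored tree with $k$ vertices, $h_*\le k$ and $E_V=E_k$.
\end{lemma}

\begin{proof}
Write $k-1=\ell n+s$ with $0\le s<\ell$. The vertices are the integers $a\in[-n,(\ell-1)n+s]$, and consecutive integers are joined. The root is $0$, the directions are $\pm e_1$ according to the sign of $a$, and $i(a):=a+n+1$ modulo $\ell$. Vertices of the same color are at least $\ell$ edges apart on a line, so the tree is $\ell$-separated. For $a\ge0$ we have $h(a)=a$ and $h(-a)=(\ell-1)a$. So $h_*=(\ell-1)n+s$ and $h(-n)=h_*-s>h_*-\ell$.
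\end{proof}

\begin{proof}[Proof of Theorem~\ref{levels} and Theorem~\ref{main}$(i)$]
Apply Theorem~\ref{tree}$(a)$ to these chains, with $\kappa=\ell$ and $g:=A|\log\eps|$. The set $D$ contains a ball of radius $c_0/\eps$, where $c_0$ depends on $\Omega$. So the hypotheses hold for $k\le c(\eps|\log\eps|)^{-1}$ if $c$ is small. Also $2e^{-g}\le\eps$. Since $E_{k+1}-E_k\ge\fc_*$, the solutions are distinct for small $\eps$.
\end{proof}

\begin{proof}[Proof of the last statement of Theorem~\ref{main}]
Take $A$ from Theorem~\ref{tree}$(b)$ with $\kappa=\ell$. Fix $g\ge A\log(\ell+n)$ with $4e^{-g}<\fc_*$, and choose $B_n$ so that $\beta_{ij}\le-B_n$ implies $b_{ij}\ge e^{pg}$. For small $\eps$, the chains with $k=\ell,\dots,\ell+n-1$ give $n$ solutions with distinct energies.
\end{proof}

Next we build a comb. Let $m:=\lceil\ell/2\rceil$ and
$$\Lambda^+:=\{x\in\mathbb Z_{\ge0}^N:\ x_{n+1}>0\Rightarrow x_n\in\{2m,4m,\dots\}\ \text{ for all }n<N\},\qquad\Lambda^-:=\mathbb Z_{\le0}\,e_1 .$$
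The root is $0$. The parent of $x\ne0$ is obtained by moving its last nonzero coordinate one unit toward zero, and $\theta_x:=x-x'$.

If $\ell=2$, color $x$ by the parity of $\sum_nx_n$. If $\ell\ge3$, let $t$ be the last nonzero coordinate of $x$, with $t=0$ for $x=0$. Give $x$ the \emph{special} color $m-1+t$ if $1\le t\le m-1$. Otherwise give it the \emph{ordinary} color $t\bmod m\in\{0,\dots,m-1\}$. This uses $2m-1$ colors. If $\ell=2m\geq4$, we then recolor the single vertex $me_1$ with the remaining color. In all cases neighbors have different colors, and every color occurs among $0,e_1,\dots,(2m-1)e_1$.

\begin{lemma}\label{comb}
Every finite subtree of $\Lambda^+\cup\Lambda^-$ containing $0,e_1,\dots,(2m-1)e_1$ is $\kappa$-separated with $\kappa=\max\{\sqrt2,m\}$.
\end{lemma}

\begin{proof}
We may disregard the recoloring, as the new color is used only once. Let $x\ne y$ be vertices, $n$ the first index with $x_n\ne y_n$, and $\Delta:=|x_n-y_n|$. In any realization, the $n$-th coordinates of $\xi_x$ and $\xi_y$ differ by at least $\Delta\,\gap(\xi)$. So we may assume $\Delta<2m$. Then one of $x_n,y_n$, say $y_n$, is not a multiple of $2m$, and all later coordinates of $y$ vanish. With $t:=x_{n+1}$ (and $t:=0$ if $n=N$), we get
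$$|\xi_x-\xi_y|\ge\sqrt{\Delta^2+t^2}\ \gap(\xi).$$
If $\ell=2$, then $\Delta=1$, and either $t\ge1$ or the colors differ.

If $\ell\ge3$, it suffices to check that the colors differ when $\Delta<m$ and $t<m$. If $t=0$, the colors are obtained by applying the rule to the numbers $x_n$ and $y_n$. (This is also true for $x_n=0$, when $x$ has color $0$.) They differ because $0<\Delta<m$. If $1\le t<m$, then $x$ has a special color and $x_n\ge2m$. Hence $y_n>m$, and $y$ has an ordinary color.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}$(ii)$]
Let $n:=\lfloor c_1(\eps|\log\eps|)^{-1}\rfloor$ with $c_1$ small. The set $\Lambda^+\cap[0,n]^N$ has at least $\lfloor n/2m\rfloor^N$ elements. List them with parents before children, starting with $0,e_1,\dots,(2m-1)e_1$. For $\nu\ge2m$, let $V_\nu^+$ consist of the first $\nu$ of them. Let $V_\nu^-$ consist of the vertices of $\Lambda^-$ whose level is at most $\max_{V_\nu^+}h$.

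Levels increase by less than $\ell$ along an edge. So $V_\nu:=V_\nu^+\cup V_\nu^-$ is balanced, $h_*\le\ell Nn$, and $|V_\nu|\le\eps^{-N}$ for small $\eps$. By Lemma~\ref{comb}, Theorem~\ref{tree}$(a)$ applies with $g:=AN|\log\eps|$ if $c_1$ is small enough. The trees $V_\nu$ are strictly increasing, so their energies differ by at least $\fc_*$. The resulting solutions are therefore distinct.
\end{proof}

\section{The case $p\ge\ell$}\label{s6}

In this section $p\ge\ell\ge2$.

\begin{proof}[Proof of Theorem~\ref{main}$(iii)$]
The case $p<\ell$ is covered by $(i)$. For any $\delta>0$ and small $\eps$, there are $\ell$ nonnegative solutions with energy less than $E_\ell+\delta$. This is \cite[Theorems 1.2 and 1.3]{css}, since the level $\overline d$ in the proof there may be taken arbitrarily close to $E_\ell$. We find one more solution above this level.

Let $G_i(u):=\partial_iJ(u)u_i$ and $\cN:=\{u\in\cH:u_i\ne0,\ G_i(u)=0\text{ for all }i\}$. On $\cN$ we have $\|u_i\|^2\le\int(u_i^+)^{2p}$, hence $\|u_i\|\ge\|w\|$. Also $J=(\frac12-\frac1{2p})\sum\gamma_i\|u_i\|^2$ there. The symmetric matrix $(\partial_jG_i(u)u_j)$ has nonnegative off-diagonal entries and row sums $-(2p-2)\gamma_i\|u_i\|^2$, so it is uniformly invertible. Thus $\cN$ is a closed $C^2$ submanifold, $J|_\cN$ satisfies the Palais--Smale condition, and its critical points are critical points of $J$.

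Let $\mathrm{bar}:L^2(\rn)\smallsetminus\{0\}\to\rn$ be a continuous map which commutes with translations and vanishes on radial functions \cite{bw}. There is $\delta>0$, independent of $D$, such that
\begin{equation}\label{bar}
\mathrm{bar}(u_1)\ne\mathrm{bar}(u_2)\qquad\text{if }u\in\cN\text{ and }J(u)\le E_\ell+\delta .
\end{equation}
Indeed, along a sequence with $J(u)\to E_\ell$, both $\|u_i\|^2$ and $\int(u_i^+)^{2p}$ tend to $\|w\|^2$, and so $\int|u_1|^p|u_2|^p\to0$. By concentration compactness \cite{li}, $\|u_i-w(\cdot-\xi_i)\|\to0$ for suitable $\xi_i$. Then $|\xi_1-\xi_2|\to\infty$ and $\mathrm{bar}(u_i)-\xi_i\to0$, which gives \eqref{bar}.

Fix $R$ and a radial $0\le\omega\in C_c^\infty(B_R)$, $\omega\neq0$, with $I'(\omega)\omega=0$ and $\sum_i\gamma_iI(\omega)<E_\ell+\delta$. Assume $0\in\Omega$ and put $x_i:=6Ri\,e_1$. For small $\eps$ define $f:\mathbb S^{N-1}\to\cN$ by
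$$f(\theta):=\big(\omega(\cdot-2R\theta),\ \omega,\ \omega(\cdot-x_3),\dots,\omega(\cdot-x_\ell)\big).$$
This map is null-homotopic in $\cN$: replace its first component by the appropriate multiple of $(1-s)\omega(\cdot-2R\theta)+s\omega(\cdot-x_1)$. On the other hand, $\mathrm{bar}(f_1(\theta))-\mathrm{bar}(f_2(\theta))=2R\theta$. By \eqref{bar}, every extension of $f$ to the ball has $\max J>E_\ell+\delta>\max J\circ f$. The minimax over these extensions is a critical value of $J|_\cN$ not smaller than $E_\ell+\delta$.
\end{proof}

Theorem~\ref{sharp} will follow from a Pohozaev identity with piecewise constant vector fields. We first record three estimates. Let $G$ be the fundamental solution of $-\Delta+1$. Then $G+|\nabla G|\le C(1+|x|^{1-N})w$, and $G\ge cw$ for $|x|\geq 1$. By \eqref{decay}, $w(x)w(y)\le Cw(x+y)$. Hence, for any translates $w_a,w_b$ of $w$,
\begin{equation}\label{conv}
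(G+|\nabla G|)*(w_b^{1/2}w_a)\le Cw_a .
\end{equation}
Next, for $t=|\xi|\ge1$,
\begin{equation}\label{inter}
\int w^p\,w^p(\cdot-\xi)\le Ct^{-\frac{N-1}2}e^{-pt}.
\end{equation}
It suffices to prove this for $p=2$, integrating over $\{|x|\le|x-\xi|\}$. The part where $|x|\ge t$ is $O(e^{-3t})$. On the rest, $|x-\xi|\ge\max\{t/2,\ t-x\cdot\xi/t\}$, which gives the bound
$$Ct^{1-N}e^{-2t}\int_0^t\int_{\mathbb S^{N-1}}e^{-2s(1-\theta_1)}\,d\theta\,ds\le Ct^{\frac32-N}e^{-2t}\le Ct^{-\frac{N-1}2}e^{-2t}.$$
Finally, let $\Sigma$ be a hyperplane or a sphere, so that $|\Sigma\cap B_s(x)|\le Cs^{N-1}$ for all $x,s$. Suppose that $d\geq1$ and that, for some $y_0$, we have $|y-\xi|^2\ge d^2/4+|y-y_0|^2$ on $\Sigma$. Then \eqref{decay} gives
\begin{equation}\label{surf}
\int_\Sigma|y-\xi|^s\,w^2(y-\xi)\le Cd^sw(d),\qquad s=0,1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Consider a sequence of fully nontrivial critical points with bounded energy, where $D=B_R(0)$, $R\to\infty$ and $b_{ij}\to0$. We omit the index and pass to subsequences freely. We must show that $J(u)\to E_\ell$. The equations read
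$$-\Delta u_i+u_i=u_i^q-f_i,\qquad f_i:=\frac p{\gamma_i}\sum_{j\ne i}b_{ij}u_j^pu_i^{p-1}\ge0 .$$
The $u_i$ are bounded in $H^1$, and bounded away from $0$ there. By subcritical elliptic estimates they are bounded in $C^2(\overline D)$, and $f_i\to0$ in $L^2\cap L^\infty$.

The limit equation has no nontrivial $H_0^1$ solution in a half-space \cite{el}, and its nontrivial nonnegative solutions in $H^1(\rn)$ are the translates of $w$. So concentration compactness \cite{li} yields disjoint nonempty finite sets $V_i$ and points $\xi_a$ such that
$$u_i-W_i\to0\ \text{ in }H^1\text{ and uniformly},\qquad W_i:=\sum_{a\in V_i}w_a,\quad w_a:=w(\cdot-\xi_a),$$
and
$$d:=\min\big\{|\xi_a-\xi_b|,\ 2\,\dist(\xi_c,\partial D)\big\}\to\infty .$$
The minimum is over all $c$ and all $a\ne b$ in the same $V_i$. We call $i$ the color of $a\in V_i$. Since $J(u)\to\sum|V_i|\fc_i$, we must show that each $|V_i|=1$. Suppose not. Then $B_{R-d/2}$ has two points at distance at least $d$ in its closure, so $R\ge d$.

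\smallskip
\emph{Step 1: pointwise estimates.} The maximum principle gives $u_i\le C\sum_{a\in V_i}e^{-3|x-\xi_a|/4}$. Since $q\ge3$ and $u_i\le G*u_i^q$, \eqref{conv} and gradient estimates yield
$$u_i+|\nabla u_i|\le CW_i\quad\text{in }\overline D.$$
Together with the uniform convergence and $p\ge2$, this implies
\begin{equation}\label{source}
\Big|u_i^q-\sum_{a\in V_i}w_a^q\Big|+f_i\le o(1)\sum_{a\in V_i}\sum_bw_b^{1/2}w_a .
\end{equation}
The function $G*(u_i^q-f_i)-u_i$ solves $-\Delta v+v=0$ in $D$ and is $O(e^{-d/2})$ on $\partial D$. So it and its gradient are $O(e^{-3d/4})$ at distance at least $d/3$ from $\partial D$. By \eqref{conv} and \eqref{source},
\begin{equation}\label{point}
|u_i-W_i|+|\nabla(u_i-W_i)|\le o(1)W_i+Ce^{-3d/4}\qquad\text{where }\dist(x,\partial D)\ge d/3 .
\end{equation}

\emph{Step 2: clusters.} Join $a$ and $b$ if $|\xi_a-\xi_b|<d/\ell$, and call the components of this graph clusters. The members of a cluster have distinct colors. Otherwise, a shortest path between two vertices of equal color would have at most $\ell$ edges, contradicting the definition of $d$. Let $\zeta_a$ be the centroid of the cluster of $a$. A cluster has $n\le\ell$ members, and their graph distances from $a$, in increasing order, are at most $0,1,\dots,n-1$. Therefore
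\begin{equation}\label{centroid}
|\xi_a-\zeta_a|\le\frac{\ell-1}{2\ell}\,d .
\end{equation}

\emph{Step 3: the identity.} For $a\in V_i$, let $D_a$ be the set of points of $\overline D$ for which $\xi_a$ is a nearest center of color $i$. For $a\ne b$ in $V_i$, let $\Sigma_{ab}:=D_a\cap D_b$ and $n_{ab}:=(\xi_b-\xi_a)/|\xi_b-\xi_a|$. Define $X_i:=\zeta_a$ on $D_a$. The tensor
$$T_i:=\nabla u_i\otimes\nabla u_i-\Big(\tfrac12|\nabla u_i|^2+\tfrac12u_i^2-\tfrac1{2p}u_i^{2p}\Big)\mathrm{Id}$$
satisfies $\operatorname{div}T_i=f_i\nabla u_i$. Integrate $\gamma_i\zeta_a\cdot\operatorname{div}T_i$ over $D_a$ and sum. With $\nu$ the outer normal, we get
\begin{multline}\label{poho}
\sum_i\gamma_i\Big[\sum_{\{a,b\}\subset V_i}\int_{\Sigma_{ab}}T_in_{ab}\cdot(\zeta_a-\zeta_b)+\frac12\int_{\partial D}|\partial_\nu u_i|^2X_i\cdot\nu\Big]\\
=\sum_{i<j}b_{ij}\int_D\Big[u_j^p\nabla(u_i^p)\cdot(X_i-X_j)+\nabla(u_i^pu_j^p)\cdot X_j\Big].
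\end{multline}

We claim that the right-hand side is $o(d\,w(d))$. On $D_a\cap D_b$, with $a\in V_i$ and $b\in V_j$, the field $X_i-X_j$ vanishes if $a$ and $b$ are in the same cluster. Otherwise $t:=|\xi_a-\xi_b|\ge d/\ell$ and $|X_i-X_j|\le Ct$. By \eqref{inter} and $p\ge\ell$, the integral of the first term over this set is at most
$$Ct^{1-\frac{N-1}2}e^{-\ell t}\le Cd\,w(d).$$
The second term integrates to a sum of integrals over the faces $\Sigma_{ab}$ of color $j$. On such a face $|\zeta_a-\zeta_b|\le C|x-\xi_a|$ and $u_i^pu_j^p\le Cw_a^2$. So these integrals are $O(d\,w(d))$ by \eqref{surf}. Since $b_{ij}\to0$, the claim follows.

\smallskip
\emph{Step 4: the left-hand side of \eqref{poho} is at least $c\,d\,w(d)$.} Put $\alpha:=1/(100\ell)$. Call a point $x$ of $\Sigma_{ab}$ or of $\partial D\cap D_a$ \emph{near} if $|x-\xi_a|\le(\frac12+\alpha)d$.

On $\partial D\cap D_a$ we have $X_i\cdot\nu\ge R-|x-\zeta_a|$. By \eqref{centroid} and $R\ge d$, this is at least $d/(4\ell)$ at near points, and at least $-|x-\xi_a|$ at all points. So every integrand on the left of \eqref{poho} is at least $-C|x-\xi_a|w_a^2$. The points that are not near therefore contribute at least $-Ce^{-(1+\alpha)d}$, and near points of $\partial D$ contribute nonnegatively.

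Let $x$ be a near point of $\Sigma_{ab}$. It lies within $d/10$ of $\frac12(\xi_a+\xi_b)$, so $\dist(x,\partial D)\ge d/3$ by convexity. Every other center of the same color is at distance at least $d/\sqrt3$ from $x$, because three points with mutual distances at least $d$ do not fit in a smaller ball. On the bisector of $\xi_a$ and $\xi_b$ we have $w_a=w_b$ and $n_{ab}\cdot\nabla(w_a+w_b)=0$. So \eqref{point} gives
$$u_i=(2+o(1))w_a,\qquad n_{ab}\cdot\nabla u_i=o(w_a)\qquad\text{at }x.$$
By \eqref{centroid}, $n_{ab}\cdot(\zeta_b-\zeta_a)\ge d/\ell$ and $|\zeta_b-\zeta_a|\le Cd$. Hence
\begin{equation}\label{face}
T_in_{ab}\cdot(\zeta_a-\zeta_b)\ge\frac d\ell\,w_a^2\qquad\text{at near points of }\Sigma_{ab}.
\end{equation}
It remains to find one contribution of size $d\,w(d)$. There are two cases.

Suppose that $d=|\xi_a-\xi_b|$ for some $a,b\in V_i$. The disk of radius $\sqrt d$ in the bisector, centered at the midpoint, consists of near points of $\Sigma_{ab}$. By \eqref{face} it contributes at least $c\,d\cdot d^{(N-1)/2}w(d/2)^2\ge c\,d\,w(d)$.

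Suppose instead that $d=2|\xi_a-y_0|$ with $a\in V_i$ and $y_0\in\partial D$. Put $\xi^*:=2y_0-\xi_a$ and $G^*:=G(\cdot-\xi^*)$. Green's formula gives
$$\int_{\partial D}|\partial_\nu u_i|\,G^*=\int_D(u_i^q-f_i)\,G^*.$$
The ball $B_1(\xi_a)$ gives $\int u_i^qG^*\ge c\,w(d)$. All centers are at distance at least $d$ from $\xi^*$, so $\int f_iG^*=o(w(d))$ by \eqref{source} and \eqref{conv}. By convexity, $|y-\xi^*|^2\ge d^2/4+|y-y_0|^2$ on $\partial D$, so $\int_{\partial D}(G^*)^2\le Cw(d)$ by \eqref{surf}. The Cauchy--Schwarz inequality now yields
$$\int_{\partial D}|\partial_\nu u_i|^2\ge c\,w(d).$$
The points that are not near account for only $O(e^{-(1+\alpha)d})$ of this integral. So the near points of $\partial D$ contribute at least $c\,d\,w(d)$ to \eqref{poho}.

In both cases Steps 3 and 4 contradict each other. Hence $|V_i|=1$ for all $i$, and $J(u)\to E_\ell$.
\end{proof}

\end{document}
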